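\documentclass[a4paper]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cz}{{\mathbb C}}
\newcommand{\dz}{{\mathbb D}}
\newcommand{\nz}{{\mathbb N}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\rpbar}{\overline{\mathbb R}_+}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\ci}{\mathcal{C}^\infty}
\newcommand{\ulA}{\underline{A}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spk}[1]{\langle#1\rangle}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Bounded Variation and $H_\infty$-Calculus]
{Resolvents of Bounded Variation and the $H_\infty$-Calculus\\
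on Conic Manifolds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Coriasco, Schrohe, and Seiler: after a
shift, a realization of a boundary value problem on a conic manifold has a
bounded $H_\infty$-calculus in weighted $L_p$-spaces, provided its resolvent
belongs to the parameter-dependent cone calculus. The point is that every family
of order zero in this calculus has matrix elements of bounded variation along
the rays of the parameter sector. Neither holomorphy of the symbols nor the
corresponding theorem on smooth manifolds is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A bounded $H_\infty$-calculus is one of the standard routes to maximal
regularity, and thereby to the solution of quasilinear parabolic problems. The
notion is due to McIntosh \cite{McIn}; accounts of the theory can be found in
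Denk, Hieber, Pr\"uss \cite{DHP} and Kunstmann, Weis \cite{KuWe}.

Fix $0<\theta<\pi$ and put
$$\Lambda=\{re^{i\varphi}\mid r\ge0,\ \theta\le\varphi\le2\pi-\theta\}.$$
Let $H$ consist of the holomorphic functions $f$ on $\cz\setminus\Lambda$ which
are $O(\min(|\lambda|,|\lambda|^{-1})^\delta)$ for some $\delta>0$. On
$\partial\Lambda$ we use their nontangential limits, which exist almost
everywhere. For a closed, densely defined operator $A$ in a Banach space $Y$
whose resolvent exists on $\Lambda\setminus\{0\}$ and is $O(|\lambda|^{-1})$
there, one sets
\begin{equation}\label{dunford}
 f(A)=\frac1{2\pi i}\int_{\partial\Lambda}f(\lambda)(\lambda-A)^{-1}\,d\lambda,
 \qquad f\in H.
\end{equation}
A \emph{bounded $H_\infty$-calculus with respect to $\cz\setminus\Lambda$} is an
estimate $\|f(A)\|_{\calL(Y)}\le M\|f\|_\infty$ valid for all $f\in H$.

For elliptic boundary value problems on smooth manifolds, Seeley
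\cite{Seel1}, \cite{Seel2} constructed the resolvent and bounded the imaginary
powers, and Duong \cite{Duon} obtained the $H_\infty$-calculus. Coefficients of
low regularity are treated in \cite{AHS} and \cite{DDHPV}. Coriasco, Schrohe,
and Seiler studied imaginary powers on conic manifolds in \cite{CSS1}, and the
$H_\infty$-calculus on conic manifolds with boundary in \cite{CSS}. Later,
Schrohe, Seiler \cite{ScSe} and Roidos, Schrohe, Seiler \cite{RSS} determined
the structure of the resolvent, and obtained the calculus, for general
parameter-elliptic extensions.

This note concerns the main result of \cite{CSS}, Theorem 4.1 there and below. It
asserts that a realization whose resolvent lies in the parameter-dependent cone
calculus has, after a shift, a bounded $H_\infty$-calculus. The proof in
\cite{CSS} inserts the pieces of the resolvent into \eqref{dunford}. The part
away from the singularity is referred to Duong's theorem. Near the singularity,
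the principal symbol is split off and continued holomorphically in the
parameter, so that the contour can be deformed in dependence on the covariable.
Further estimates handle the lower order symbols, the singular Green operators,
and, in four cases, the Green operators at the tip. The decay of the resolvent is
a separate theorem, based on the $L_p$-theory of Grubb and Kokholm \cite{GrKo}.

We use holomorphy just once, before any symbol appears: it suffices that the
matrix elements of $\lambda(\lambda-A)^{-1}$ have \emph{bounded variation} along
the rays of $\Lambda$. In Theorem \ref{bv} we show that \emph{every} family of
order zero in the cone calculus has this property. There are two reasons. To
leading order, a classical symbol of order zero depends only on the direction of
$(\zeta,\eta)$, where $\zeta$ is the covariable and $\eta$ the parameter; as
$\eta$ runs through a ray, this direction traces a quarter circle, whatever
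$\zeta\ne0$ is. Moreover, the variation along a ray is unchanged by the
substitution $\eta\mapsto t\eta$, which is how the distance $t$ to the
singularity enters. Hence the interior part, the principal Mellin symbol, and the
lower order symbols are all covered by one estimate, Proposition \ref{pseudo}.
The decay of the resolvent comes out of the same computation.

The only substantial result we quote is the $L_p$-continuity of
pseudodifferential operators of order zero on $\rz^N$. In particular, Duong's
theorem becomes a consequence, see Section \ref{consequences}. We also dispense
with the holomorphic subclass of \cite[Definition 3.5]{CSS}, which is used in the
proof given there although it does not appear in the statement.

The abstract criterion is not new in substance. Its idea goes back to Boyadzhiev,
deLaubenfels \cite{BoLa}, and it is a form of the weak quadratic estimates of
Cowling, Doust, McIntosh, Yagi \cite{CDMY}. We prove a version without loss of
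angle. The use of Hilbert's inequality for the singular Green operators is taken
from \cite[Proposition 4.5]{CSS}; compare also \cite{Seel2}. What we add is
Theorem \ref{bv} and its use in place of the analysis of \eqref{dunford}.

\section{Operators on smooth manifolds with boundary}\label{smooth}

This section and the next one recall the definitions needed to state the theorem.
Given the order $\mu\in\nz$, $\mu\ge1$, we write $\lambda=\eta^\mu$ with $\eta$ in
$$\Sigma=\{re^{i\varphi}\mid r\ge0,\ \theta\le\mu\varphi\le2\pi-\theta\}.$$
Derivatives with respect to $\eta\in\Sigma\subset\rz^2$ are real derivatives.
Symbols and kernels may be matrix-valued, and vector bundles are suppressed in
the notation.

\subsection{Symbols and symbol kernels}

Let the parameter $\kappa$ range over $\Pi=\Sigma$ or $\Pi=\rz\times\Sigma$. The
class $S^\nu$ consists of the smooth functions $a(y,\zeta,\kappa)$ on
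$\rz^N\times\rz^N\times\Pi$ with
$$|\partial_y^{\alpha'}\partial_{\zeta,\kappa}^\alpha a|
  \le C_{\alpha\alpha'}\spk{\zeta,\kappa}^{\nu-|\alpha|}
  \qquad\text{for all }\alpha,\alpha'.$$
The classical symbols, $S^\nu_\cl$, are those with an asymptotic expansion into
components homogeneous in $(\zeta,\kappa)$ of degrees $\nu,\nu-1,\dots$ Euler's
identity for the leading component gives
\begin{equation}\label{euler}
 (\zeta\cdot\nabla_\zeta+\kappa\cdot\nabla_\kappa)\,a\in S^{-1}
 \qquad\text{for }a\in S^0_\cl.
\end{equation}
We write $\op(b)$ for the pseudodifferential operator with left symbol
$b(y,\zeta)$. For $1<p<\infty$ there are $C$ and $k$ such that
\begin{equation}\label{lp}
 \|\op(b)\|_{\calL(L_p(\rz^N))}\le C\max_{|\alpha|,|\alpha'|\le k}\,
 \sup_{y,\zeta}\,\spk{\zeta}^{|\alpha|}
 |\partial_y^{\alpha'}\partial_\zeta^\alpha b(y,\zeta)|,
\end{equation}
see \cite[Chapter VI, \S5]{Stei}. The truncation of $\op(b)$ to the half-space
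$\rz^N_+=\{(y',s)\mid y'\in\rz^{N-1},\ s>0\}$ is $\op_+(b)=r_+\op(b)e_+$, where
$e_+$ is extension by zero and $r_+$ is restriction.

Let $[\,\cdot\,]$ be smooth, positive, and equal to $|\cdot|$ outside the unit
ball. A \emph{symbol kernel of order $\nu$} is a function
$$d(y',\zeta',\kappa;s,s')=
  \wt d\big(y',\zeta',\kappa;[\zeta',\kappa]s,[\zeta',\kappa]s'\big),$$
where $\wt d$ is a symbol of order $\nu+1$ with values in
$\calS(\rpbar\times\rpbar)$. By the chain rule, a derivative with respect to
$(\zeta',\kappa)$ yields a symbol kernel of order $\nu-1$. Therefore
\begin{equation}\label{sk}
 |\partial_{y'}^{\alpha'}\partial_{\zeta',\kappa}^\alpha d|\le
 C_{\alpha\alpha'}\,
 \frac{\spk{\zeta',\kappa}^{\nu+1-|\alpha|}}
      {\big(1+\spk{\zeta',\kappa}(s+s')\big)^2}.
\end{equation}
The associated \emph{singular Green operator} on $\rz^N_+$ is
$$\big(\op'(d)u\big)(\cdot,s)=
  \int_0^\infty\op\big(d(\,\cdot\,;s,s')\big)\,u(\cdot,s')\,ds'.$$

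\subsection{Boutet de Monvel's class with parameter}\label{bdm}

Let $Z$ be a smooth compact manifold with boundary. An element of the
parameter-dependent version $B^{\nu,0}(Z;\Pi)$ of Boutet de Monvel's class
\cite{Bout} is a finite sum of families of the following kinds, the first two
being transported to $Z$ by charts and cut-off functions:
\begin{itemize}
 \item[i)] $\op_+(a)(\kappa)$ with $a\in S^\nu_\cl$,
 \item[ii)] $\op'(d)(\kappa)$ with a symbol kernel $d$ of order $\nu$,
 \item[iii)] integral operators with kernel in $\calS(\Pi,\ci(Z\times Z))$.
\end{itemize}
We shall not need the transmission condition. If we allow different charts in
source and target, then iii) reduces to i). Indeed, localize the kernel by a
partition of unity and extend it across the boundary, with compact support, by a
continuous linear extension operator \cite{Seel0}. Its Fourier transform in the
difference of the variables is a symbol of order $-\infty$.

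\section{Boundary value problems on conic manifolds}\label{conic}

We follow the setting of \cite[Section 3]{CSS}.

\subsection{Function spaces and realizations}

Let $\dz$ be a compact conic manifold with boundary, of dimension $n+1$. Near the
singularity it is identified with ${[0,1[}\times X$, with coordinates $(t,x)$,
where $X$ is a smooth compact manifold with boundary. Gluing two copies of $\dz$
along $t=0$ gives a smooth compact manifold with boundary, $2\dz$. On
${[0,1[}\times X$, vector bundles are pulled back from $X$.

Fix $\gamma\in\rz$ and put $\beta=\frac{n+1}2-\gamma$. We extend $t$ and
$dm=\frac{dt}t\,dx$ from a neighborhood of the singularity to a function and a
density that are smooth and positive on the rest of $\dz$. For $1<p<\infty$,
$$\calH^{0,\gamma}_p(\dz)=t^{-\beta}L_p(\dz,dm),\qquad
  \|u\|_p=\|t^\beta u\|_{L_p(\dz,dm)}.$$
The pairing $\spk{u,v}=\int(t^\beta u,t^\beta v)\,dm$ identifies the dual space
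with $\calH^{0,\gamma}_{p'}(\dz)$, where $\frac1p+\frac1{p'}=1$. \emph{Test
functions} are smooth and compactly supported away from the boundary and the
singularity. They are dense in all these spaces.

Let $A$ be a cone differential operator of order $\mu$. Thus, near $t=0$,
$$A=t^{-\mu}\sum_{j=0}^\mu a_j(t)(-t\partial_t)^j,\qquad
  a_j\in\ci({[0,1[},\mathrm{Diff}^{\mu-j}(X)).$$
Let $T$ be a system of differential boundary conditions. The \emph{realizations}
$\ulA_T$ are the closed extensions of $A$ in $\calH^{0,\gamma}_p(\dz)$ that lie
between the minimal and the maximal extension subject to $Tu=0$; they are
described in \cite{CSS2}. All we use is that $\ulA_T$ is closed and acts as $A$
on test functions.

\subsection{Parameter-dependent operators}

Put $X^\wedge=\rz_+\times X$. The Fr\'echet space $\calS^\gamma_0(X^\wedge)$
consists of the smooth functions $u$ which, with all derivatives, decrease
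rapidly as $t\to\infty$, and for which all
$t^{\frac{n+1}2-\gamma}(\log t)^k(t\partial_t)^lu(t,\cdot)$ remain bounded in
$\ci(X)$ as $t\to0$. A \emph{Green operator of order $\nu$} is a family
\begin{equation}\label{green}
 \big(G(\eta)u\big)(t,x)=\int_{X^\wedge}
 \wt k(\eta;[\eta]t,x,[\eta]t',x')\,u(t',x')\,t'^{\,n}dt'dx',
\end{equation}
where, for some $\eps>0$,
$$\wt k\in S^{\nu+n+1}\big(\Sigma,\,\calS_0^{\gamma+\eps}(X^\wedge)
  \,\widehat\otimes_\pi\,\calS_0^{-\gamma+\eps}(X^\wedge)\big).$$

For an operator-valued function $h(t,\tau)$, the Mellin operator on the weight
line $\mathrm{Re}\,z=\beta$ is
$$\big(\op_M(h)u\big)(t)=\frac1{2\pi}\int_\rz t^{-\beta-i\tau}h(t,\tau)
  \int_0^\infty t'^{\,\beta+i\tau}u(t')\,\frac{dt'}{t'}\,d\tau.$$
In the variable $y_1=-\log t$ we have $dm=dy_1dx$ and
\begin{equation}\label{mellin}
 t^\beta\,\op_M(h)\,t^{-\beta}=\op\big(h(e^{-y_1},\tau)\big).
\end{equation}

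\begin{definition}\label{class}
For $\nu\le0$, the class $C^{\nu,0}(\dz;\Sigma,\gamma)$ consists of the families
\begin{equation}\label{full}
 \sigma_0\big\{t^{-\nu}\op_M(h)(\eta)+G(\eta)\big\}\sigma_1
 +(1-\sigma_2)P(\eta)(1-\sigma_3)+G_\infty(\eta).
\end{equation}
Here the $\sigma_j(t)$ are smooth, compactly supported in ${[0,1[}$, and equal to
$1$ near $0$, and
\begin{itemize}
 \item[a)] $h(t,\tau,\eta)=\wt h(t,\tau,t\eta)$ with
  $\wt h\in\ci(\rpbar,B^{\nu,0}(X;\rz\times\Sigma))$, i.e., the data in i)--iii)
  depend smoothly on $t\ge0$,
 \item[b)] $P\in B^{\nu,0}(2\dz;\Sigma)$,
 \item[c)] $G$ is a Green operator of order $\nu$,
 \item[d)] $G_\infty\in\calS(\Sigma,\calL(\calH^{0,\gamma}_p(\dz)))$ for all
  $1<p<\infty$.
\end{itemize}
\end{definition}

This class contains the one of the same name in \cite[Section 3.4.3]{CSS}; we
have only omitted requirements that play no role here. Since $\eta^\mu$ is a
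homogeneous polynomial and $\eta^\mu t^\mu=(t\eta)^\mu$,
\begin{equation}\label{order}
 \eta^\mu\,C^{-\mu,0}(\dz;\Sigma,\gamma)\subset C^{0,0}(\dz;\Sigma,\gamma).
\end{equation}

\section{$H_\infty$-calculus and bounded variation}\label{main}

We write $\Lambda_R=\{\lambda\in\Lambda\mid|\lambda|\ge R\}$. The result to be
proved is the following.

\begin{theorem}[Coriasco, Schrohe, Seiler]\label{hinfty}
Let $\Lambda_R$ belong to the resolvent set of the realization $\ulA_T$ for some
$R\ge0$. Assume that, for $\eta^\mu\in\Lambda_R$, the resolvent
$(\eta^\mu-\ulA_T)^{-1}$ coincides with a family
$A(\eta)\in C^{-\mu,0}(\dz;\Sigma,\gamma)$. Then $c+\ulA_T$ has a bounded
$H_\infty$-calculus with respect to $\cz\setminus\Lambda$ for
$$c=\max(R,1)/\sin(\theta/2),$$
simultaneously for all $1<p<\infty$.
\end{theorem}

The proof has two steps, which are linked by the following notion. For a
continuously differentiable function $g$ on ${[1,\infty[}$ let
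$$\|g\|_V=|g(1)|+\int_1^\infty|g'(\varrho)|\,d\varrho,$$
so that $\sup|g|\le\|g\|_V$. An operator family $B(\eta)$ on a (weighted)
$L_p$-space has \emph{weakly bounded variation} if there is a constant $V$ with
\begin{equation}\label{wbv}
 \big\|\varrho\mapsto\spk{B(\varrho\omega)u,v}\big\|_V\le V\|u\|_p\|v\|_{p'}
\end{equation}
for all test functions $u,v$ and all $\omega\in\Sigma$ with $|\omega|=1$.

\begin{proposition}\label{criterion}
Let $\ulA$ be closed and densely defined in $\calH^{0,\gamma}_p(\dz)$, and let
$R\ge1$. Suppose that, for $\eta^\mu\in\Lambda_R$, the operator
$\eta^\mu(\eta^\mu-\ulA)^{-1}$ exists and coincides with a family of weakly
bounded variation. Then $c+\ulA$, $c=R/\sin(\theta/2)$, has a bounded
$H_\infty$-calculus with respect to $\cz\setminus\Lambda$.
\end{proposition}

\begin{theorem}\label{bv}
Every family in $C^{0,0}(\dz;\Sigma,\gamma)$ has weakly bounded variation on
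$\calH^{0,\gamma}_p(\dz)$, for all $1<p<\infty$.
\end{theorem}

In view of \eqref{order}, these two statements prove Theorem \ref{hinfty}.

\begin{proof}[Proof of Proposition \ref{criterion}]
Let $Q(\lambda)=(\lambda-\ulA)^{-1}$. By \eqref{wbv},
$\|Q(\lambda)\|\le V/|\lambda|$ on $\Lambda_R$. For $\lambda\in\Lambda$ we have
$\lambda-c\in\Lambda$ and $|\lambda-c|\ge(|\lambda|+c)\sin(\theta/2)\ge R$. Hence
the resolvent $Q(\lambda-c)$ of $c+\ulA$ is $O(\spk\lambda^{-1})$ on $\Lambda$,
and
$$Q(\lambda-c)-Q(\lambda)=c\,Q(\lambda-c)Q(\lambda)=O(|\lambda|^{-2})
  \quad\text{on }\Lambda_R.$$
Thus, up to an operator of norm $O(\|f\|_\infty)$, we obtain $2\pi i f(c+\ulA)$
by integrating $f(\lambda)Q(\lambda)$ over $\partial\Lambda\cap\Lambda_R$.

Take test functions with $\|u\|_p=\|v\|_{p'}=1$ and set
$$F(z)=f(e^z),\qquad g(z)=\spk{e^zQ(e^z)u,v},\qquad s_0=\log R.$$
We have to bound
$$I=\int_{s_0}^\infty\Big(F(s+i\theta)\,g(s+i\theta)
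   -F(s-i\theta)\,g\big(s+i(2\pi-\theta)\big)\Big)\,ds.$$
The function $g$ is holomorphic. As variation does not depend on the
parametrization, \eqref{wbv} gives
\begin{equation}\label{strip}
 |g(s_0+i\varphi)|+\int_{s_0}^\infty|g'(s+i\varphi)|\,ds\le V,\qquad
 \theta\le\varphi\le2\pi-\theta.
\end{equation}
Replacing $g(s+i(2\pi-\theta))$ by $g(s+i\theta)$ therefore changes $I$ by at
most
$$\|f\|_\infty\int_{s_0}^\infty\int_\theta^{2\pi-\theta}
  |g'(s+i\varphi)|\,d\varphi\,ds\le(2\pi-2\theta)V\|f\|_\infty.$$
By Cauchy's theorem, $F(s+i\theta)-F(s-i\theta)=\Phi'(s)$ for the Lipschitz
function
$$\Phi(s)=\int_{s-i\theta}^{s+i\theta}F(z)\,dz,$$
which is bounded by $2\theta\|f\|_\infty$ and vanishes at infinity. What remains
of $I$ is $\int_{s_0}^\infty\Phi'(s)g(s+i\theta)\,ds$. Integration by parts and
\eqref{strip} bound this by $2\theta V\|f\|_\infty$. Altogether,
$|I|\le2\pi V\|f\|_\infty$.
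\end{proof}

We turn to Theorem \ref{bv}, and consider a family \eqref{full} with $\nu=0$.
Weakly bounded variation is preserved by finite sums. It is also unaffected by
cut-off functions, charts, and truncation to a half-space, because these merely
replace $u$ and $v$ by other test functions of controlled norm.

The term $G_\infty$ has bounded variation even in norm. By Section \ref{bdm} and
\eqref{mellin}, both the term with $P$ and the Mellin term are finite sums of
local families with symbols or symbol kernels
\begin{equation}\label{local}
 a(y,\zeta,w\eta),\quad a\in S^0_\cl,\qquad\text{or}\qquad
 d(y',\zeta',w\eta;s,s'),\quad d\text{ of order }0.
\end{equation}
For $P$ we have $w=1$. For the Mellin term, $w=t=e^{-y_1}$, $y=(y_1,x)$, and
$\tau$ is the covariable of the tangential variable $y_1$. In this case we absorb
$\sigma_0$ into $a$ and $d$; since $\partial_{y_1}=-t\partial_t$, their estimates
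are then uniform in $y_1\in\rz$. It remains to treat the two families
\eqref{local} and the Green operator. This is done in Propositions \ref{pseudo},
\ref{singular}, and \ref{tip}, with the help of two simple observations.

First, \emph{the variation can be estimated on the level of symbols}. For scalar
$g$, the number $\|g\|_V$ is the supremum of $|\ell(g)|$ over the functionals
$$\ell(g)=m_0\,g(1)+\int_1^\infty m(\varrho)g'(\varrho)\,d\varrho,\qquad
  |m_0|\le1,\quad|m|\le1,$$
with $m$ measurable and of compact support. So \eqref{wbv} means that the
operators $\ell(B)$, obtained by applying $\ell$ to
$\varrho\mapsto B(\varrho\omega)$, are bounded on $L_p$ uniformly in $\ell$ and
$\omega$. If $B(\varrho\omega)$ has the symbol, symbol kernel, or kernel $b$,
then $\ell(B)$ has $\ell(b)$. The compact support of $m$ justifies this
interchange, as well as the estimate
$|\partial\,\ell(b)|\le\|\partial b\|_V$ for any derivative $\partial$ in the
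remaining variables.

Second, \emph{the factor $w$ is harmless}. A $y$-derivative of a function in
\eqref{local} has the same form, since $\partial_{y_1}w=-w$ or $0$, and
$\eta\cdot\nabla_\eta$ preserves both $S^0_\cl$ and the estimates \eqref{sk}. We
may thus omit $y$-derivatives when checking the hypothesis of \eqref{lp}. For
fixed $y$, the substitution $r=w\varrho$ then removes $w$:
\begin{equation}\label{scale}
 \big\|\varrho\mapsto b(w\varrho\omega)\big\|_V\le
 \sup_{r\ge0}|b(r\omega)|+\int_0^\infty|\partial_r\,b(r\omega)|\,dr.
\end{equation}

\begin{proposition}\label{pseudo}
For $a\in S^0_\cl$, the family $\op(a(y,\zeta,w\eta))$ has weakly bounded
variation on $L_p(\rz^N)$.
\end{proposition}

\begin{proof}
With $L=\spk\zeta+r$ we claim that
\begin{equation}\label{key}
 |\partial_r\partial_\zeta^\alpha\,a(y,\zeta,r\omega)|\le
 C_\alpha\,\spk\zeta^{1-|\alpha|}\,L^{-2}.
\end{equation}
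The left-hand side is $O(L^{-1-|\alpha|})$, which settles the case $\alpha\ne0$.
For $\alpha=0$, Euler's relation \eqref{euler} yields
$$L\,\partial_ra=\spk\zeta\,\partial_ra-\zeta\cdot\nabla_\zeta a+O(L^{-1})
  =O(\spk\zeta L^{-1}),$$
as claimed. Now $\int_0^\infty L^{-2}\,dr=\spk\zeta^{-1}$. By \eqref{scale}, the
$V$-norm of $\partial^\alpha_\zeta a(y,\zeta,w\varrho\omega)$ is therefore
$O(\spk\zeta^{-|\alpha|})$, and \eqref{lp} applies to $\ell(a)$.
\end{proof}

\begin{proposition}\label{singular}
For a symbol kernel $d$ of order $0$, the family $\op'(d(y',\zeta',w\eta))$ has
weakly bounded variation on $L_p(\rz^N_+)$.
\end{proposition}

\begin{proof}
By \eqref{sk} and \eqref{scale}, the $V$-norm of
$\partial^\alpha_{\zeta'}d(y',\zeta',w\varrho\omega;s,s')$ is at most
$$C_\alpha\spk{\zeta'}^{-|\alpha|}
  \Big(\frac1{s+s'}+\int_0^\infty\frac{dr}{(1+r(s+s'))^2}\Big)
  =\frac{2C_\alpha\spk{\zeta'}^{-|\alpha|}}{s+s'}.$$
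Applying \eqref{lp} on $\rz^{N-1}$ and writing
$U(s)=\|u(\cdot,s)\|_{L_p(\rz^{N-1})}$, we find
$$\big\|\big(\op'(\ell(d))u\big)(\cdot,s)\big\|_{L_p(\rz^{N-1})}
  \le C\int_0^\infty\frac{U(s')}{s+s'}\,ds'
  =C\int_0^\infty\frac{U(rs)}{1+r}\,dr.$$
The $L_p(\rz_+)$-norm of the last integral is at most
$\|u\|_p\int_0^\infty r^{-1/p}(1+r)^{-1}dr$, which is Hilbert's inequality.
\end{proof}

\begin{proposition}\label{tip}
For a Green operator $G$ of order $0$, the family $t^\beta G(\eta)t^{-\beta}$ has
weakly bounded variation on $L_p(X^\wedge,\frac{dt}tdx)$.
\end{proposition}

\begin{proof}
By \eqref{green}, the kernel at $\eta=\varrho\omega$, $\varrho\ge1$, with respect
to $\frac{dt'}{t'}dx'$ is $k(\varrho)=K(\varrho,\varrho t,x,\varrho t',x')$, where
$$K(\varrho,s,x,s',x')=\varrho^{-n-1}\,s^{\frac{n+1}2-\gamma}\,
  s'^{\,\frac{n+1}2+\gamma}\;\wt k(\varrho\omega;s,x,s',x').$$
Put $\phi(s)=\min(s,1/s)^\eps$. The assumption on $\wt k$ implies that $K$,
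$\varrho\partial_\varrho K$, $s\partial_sK$, and $s'\partial_{s'}K$ are
$O(\phi(s)\phi(s'))$. Hence
$|k(\varrho)|+|\varrho k'(\varrho)|\le C\phi(\varrho t)\phi(\varrho t')$. In
particular $k(\varrho)\to0$ as $\varrho\to\infty$, and so
$$|\ell(k)|\le\|k\|_V\le2\int_1^\infty|k'(\varrho)|\,d\varrho
  \le2C\int_0^\infty\phi(\varrho t)\phi(\varrho t')\,\frac{d\varrho}\varrho.$$
Integrating the last integral over $\rz_+$ against either $dt/t$ or $dt'/t'$
gives $(2/\eps)^2$. Since $X$ has finite volume, Schur's test finishes the proof.
\end{proof}

This completes the proofs of Theorems \ref{bv} and \ref{hinfty}.

\begin{remark}
It suffices to know the hypothesis of Theorem \ref{hinfty} for a single exponent
$p$. For $1<q<\infty$, Theorem \ref{bv} extends $A(\eta)$ to operators
$Q_q(\lambda)$ on $\calH^{0,\gamma}_q(\dz)$ with norm $O(|\lambda|^{-1})$. They
agree with the given resolvent on $\calH^{0,\gamma}_p\cap\calH^{0,\gamma}_q$,
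where test functions are dense, and so they satisfy the resolvent identity. For a
test function $u$ we have $\lambda Q_q(\lambda)u=u+Q_q(\lambda)Au\to u$, whence
$\lambda Q_q(\lambda)\to1$ strongly as $|\lambda|\to\infty$. Thus $Q_q$ is the
resolvent of a closed, densely defined operator in $\calH^{0,\gamma}_q(\dz)$
consistent with $\ulA_T$. Proposition \ref{criterion} applies to it with the same
$c$.
\end{remark}

\section{Smooth manifolds and the minimal extension}\label{consequences}

We close with two situations in which the hypothesis of Theorem \ref{hinfty} is
known to hold. The constructions of the resolvent are quoted here; they were not
used above.

On a smooth compact manifold with boundary $Z$, the resolvent of a
parameter-elliptic differential boundary value problem is given, for large
$\eta$, by an element of $B^{-\mu,0}(Z;\Sigma)$. This is essentially due to Seeley
\cite{Seel1}; see \cite[Theorem 2.1]{CSS} for this formulation. Propositions
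\ref{criterion}, \ref{pseudo}, and \ref{singular}, with $w=1$, then yield the
theorem of Duong \cite{Duon}.

On $\dz$, the parametrix construction in the proof of \cite[Theorem 5.4]{CSS}
shows that, under the conditions (E1)--(E4) of that paper, the resolvent of the
minimal extension $A_{T,\min}$ is given for large $\eta$ by an element of
$C^{-\mu,0}(\dz;\Sigma,\gamma)$. Theorem \ref{hinfty} applies at this point. The
remaining part of that proof, which verifies the holomorphic continuation of the
principal symbol, is no longer needed, either there or for the Dirichlet and
Neumann Laplacians of \cite[Section 6]{CSS}.

\begin{thebibliography}{99}
\small

\bibitem{AHS} H.~Amann, M.~Hieber, G.~Simonett, Bounded $H_\infty$-calculus for
elliptic operators, \emph{Differential Integral Equations} 7 (1994), 613--653.

\bibitem{Bout} L.~Boutet de Monvel, Boundary problems for pseudo-differential
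operators, \emph{Acta Math.} 126 (1971), 11--51.

\bibitem{BoLa} K.~Boyadzhiev, R.~deLaubenfels, Semigroups and resolvents of
bounded variation, imaginary powers and $H^\infty$ functional calculus,
\emph{Semigroup Forum} 45 (1992), 372--384.

\bibitem{CSS1} S.~Coriasco, E.~Schrohe, J.~Seiler, Bounded imaginary powers of
differential operators on manifolds with conical singularities, \emph{Math. Z.}
244 (2003), 235--269.

\bibitem{CSS2} S.~Coriasco, E.~Schrohe, J.~Seiler, Realizations of differential
operators on conic manifolds with boundary, \emph{Ann. Global Anal. Geom.} 31
(2007), 223--285.

\bibitem{CSS} S.~Coriasco, E.~Schrohe, J.~Seiler, Bounded $H_\infty$-calculus for
differential operators on conic manifolds with boundary, \emph{Comm. Partial
Differential Equations} 32 (2007), 229--255. Numbering as in
arXiv:math/0507081.

\bibitem{CDMY} M.~Cowling, I.~Doust, A.~McIntosh, A.~Yagi, Banach space operators
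with a bounded $H^\infty$ functional calculus, \emph{J. Austral. Math. Soc.
Ser.~A} 60 (1996), 51--89.

\bibitem{DDHPV} R.~Denk, G.~Dore, M.~Hieber, J.~Pr\"uss, A.~Venni, New thoughts
on old results of R.\,T.~Seeley, \emph{Math. Ann.} 328 (2004), 545--583.

\bibitem{DHP} R.~Denk, M.~Hieber, J.~Pr\"uss, $\mathcal R$-boundedness, Fourier
multipliers and problems of elliptic and parabolic type, \emph{Mem. Amer. Math.
Soc.} 166 (2003), no.~788.

\bibitem{Duon} X.\,T.~Duong, $H_\infty$ functional calculus of elliptic operators
with $C^\infty$ coefficients on $L^p$ spaces of smooth domains, \emph{J. Austral.
Math. Soc. Ser.~A} 48 (1990), 113--123.

\bibitem{GrKo} G.~Grubb, N.\,J.~Kokholm, A global calculus of
parameter-dependent pseudodifferential boundary problems in $L_p$ Sobolev spaces,
\emph{Acta Math.} 171 (1993), 165--229.

\bibitem{KuWe} P.\,C.~Kunstmann, L.~Weis, Maximal $L_p$-regularity for parabolic
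equations, Fourier multiplier theorems and $H^\infty$-functional calculus, in:
Lecture Notes in Math. 1855, Springer, 2004, 65--311.

\bibitem{McIn} A.~McIntosh, Operators which have an $H_\infty$ functional
calculus, \emph{Proc. Centre Math. Anal. Austral. Nat. Univ.} 14 (1986),
210--231.

\bibitem{RSS} N.~Roidos, E.~Schrohe, J.~Seiler, Bounded $H_\infty$-calculus for
boundary value problems on manifolds with conical singularities,
\emph{J. Differential Equations} 297 (2021), 370--408; arXiv:1906.03701.

\bibitem{ScSe} E.~Schrohe, J.~Seiler, Bounded $H_\infty$-calculus for cone
differential operators, \emph{J. Evol. Equ.} 18 (2018), 1395--1425;
arXiv:1706.07232.

\bibitem{Seel0} R.~Seeley, Extension of $C^\infty$ functions defined in a half
space, \emph{Proc. Amer. Math. Soc.} 15 (1964), 625--626.

\bibitem{Seel1} R.~Seeley, The resolvent of an elliptic boundary problem,
\emph{Amer. J. Math.} 91 (1969), 889--920.

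\bibitem{Seel2} R.~Seeley, Norms and domains of the complex powers $A_B^z$,
\emph{Amer. J. Math.} 93 (1971), 299--309.

\bibitem{Stei} E.\,M.~Stein, \emph{Harmonic Analysis: Real-Variable Methods,
Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\end{thebibliography}
\end{document}
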